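\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\eps{\varepsilon}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\sH{{\mathsf H}}

\begin{document}
\title[Food chains with random switching]{Food chains with random switching are transient unless Volterra's integral is conserved}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Lotka--Volterra food chain of arbitrary length, without intraspecific competition, whose coefficients are driven by a finite irreducible Markov chain. Assuming only that one environment has an isolated positive equilibrium, we prove a dichotomy. If all the environments have the same equilibrium and the same conversion efficiencies, the trajectories stay on compact level sets of Volterra's integral. In every other case, and from every initial state that is not a common equilibrium, the process almost surely leaves each compact subset of the open orthant forever. This strengthens the two-species non-convergence theorem of Hening and Strickler, and proves their transience conjecture for chains of every even length.

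One step of the proof is a result on deterministic chains with an isolated positive equilibrium: the components of every non-constant positive solution are algebraically independent.
\end{abstract}
\maketitle

\section{Introduction and main results}

Whether interacting species can coexist in a fluctuating environment is a basic question of population biology. When the environment jumps between finitely many states, the densities and the environment together form a Piecewise Deterministic Markov Process (PDMP). Persistence and extinction criteria for such processes are given in \cite{HSab}, and switched food chains with a self-limited prey are studied in \cite{Bou}. These results require a mechanism that pushes large populations back. We are interested in what happens without one.

The classical model with one prey and $n-1\ge1$ predators (see \cite{GH,MHP}) is
\begin{equation}\label{e:chain}
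\frac{dx_k}{dt}=x_k\,(r_k+d_{k-1}x_{k-1}-b_kx_{k+1}),\qquad k=1,\dots,n.
\end{equation}
Here $r_1>0>r_2,\dots,r_n$, the coefficients $b_k,d_k$ are positive for $1\le k<n$, and $d_0=b_n=0$. The ratio $d_k/b_k$ is the \emph{conversion efficiency} of the $k$th link. In the coordinates $u_k=\log x_k$ the vector field is $F=r+Ax$. The tridiagonal matrix $A$ is invertible exactly when $n$ is even. Hence only chains of even length can have an isolated positive equilibrium, and \emph{we assume throughout that $n$ is even}.

Define weights by $w_1=1$ and $w_{k+1}d_k=w_kb_k$. The biomass $\mu=\sum_kw_kx_k$ satisfies $F\mu=\sum_kw_kr_kx_k$, so nonnegative solutions exist for all real times. If there is an equilibrium $p\in\RR^n_{++}:=(0,\infty)^n$, then Volterra's function
\[
H(x)=\sum_{k=1}^n w_k\big(x_k-p_k-p_k\log(x_k/p_k)\big)
\]
is a first integral. Its sublevel sets are compact subsets of $\RR^n_{++}$.

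Let $E$ be a finite set and let $F^i$, $i\in E$, be vector fields of the form \eqref{e:chain}. A superscript $i$ will refer to the environment $i$. Let $(I_t)_{t\ge0}$ be an irreducible Markov chain on $E$ with rates $q_{ii'}$, and let $X_t=(x_1(t),\dots,x_n(t))$ follow the vector field $F^{I_t}$. Answering a question of Takeuchi et al.\ \cite{T}, Hening and Strickler proved the following result, together with a moment bound for the exit time from a neighborhood of $p$.

\begin{theorem}[Hening and Strickler \cite{HS}]\label{t:HS}
Let $n=2$ and $E=\{0,1\}$. Suppose $F^0$ and $F^1$ are not proportional and have a common positive equilibrium $p$. If $X_0\in\RR^2_{++}\setminus\{p\}$, then almost surely $X_t$ does not converge to $p$, and each density has lower limit $0$ and upper limit $\infty$.
\end{theorem}

They conjectured that the process is transient \cite[Conjecture 4.1]{HS}. Our main result decides the question of transience for every even $n$ and any number of environments. It does not need a common equilibrium.

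\begin{theorem}\label{t:main}
Suppose that one environment, labelled $0$, has a positive equilibrium $p$, with Volterra function $H$. Then exactly one of the following holds.
\begin{itemize}
\item[(i)] All the environments have the equilibrium $p$ and the same conversion efficiencies. In this case $H(X_t)$ is constant.
\item[(ii)] For every $I_0\in E$ and every $X_0\in\RR^n_{++}$ that is not an equilibrium of all the $F^i$, almost surely
\begin{equation}\label{e:trans}
\lim_{t\to\infty}\sum_{k=1}^n\Big(x_k(t)+\frac1{x_k(t)}\Big)=\infty .
\end{equation}
\end{itemize}
\end{theorem}

Thus an arbitrarily small fluctuation of a single coefficient, anywhere in the chain, causes transience at all switching rates. This has a consequence for the top predator.

\begin{corollary}\label{c:top}
In case \emph{(ii)}, from the same initial states and for every $\eps>0$, almost surely
\[
\lim_{t\to\infty}\frac1t\int_0^t\mathbf 1_{\{x_n(s)>\eps\}}\,ds=0 .
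\]
\end{corollary}

With $w=w^0$ one has
\begin{equation}\label{e:FH}
F^iH=\sum_kw_k(r^i+A^ip)_k(x_k-p_k)+\sum_{k<n}(w_{k+1}d^i_k-w_kb^i_k)(x_k-p_k)(x_{k+1}-p_{k+1}).
\end{equation}
So (i) is equivalent to $F^iH\equiv0$ for all $i$. For $n=2$ this means that the vector fields are proportional. For $n\ge4$ it allows non-proportional fields.

The proof of Theorem \ref{t:HS} combines a Lyapunov exponent at $p$, the results of \cite{BS}, and a planar dichotomy from \cite{T}. We do not linearize at $p$. We use the invariance of the measure $du$ and the two ingredients below.

\subsection{Algebraic relations and Lie brackets}
Arguments based on invariance of volume only see almost every initial state. To reach all initial states we must rule out exceptional invariant sets, such as a periodic orbit shared by the environments. This is done by a deterministic result.

\begin{theorem}\label{t:dense}
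Suppose \eqref{e:chain} has a positive equilibrium. Then no nonzero polynomial in $x_1,\dots,x_n$ vanishes identically along a non-constant positive solution.
\end{theorem}

\begin{theorem}\label{t:bracket}
In the setting of Theorem \ref{t:main}, suppose \emph{(i)} fails. Then the Lie algebra generated by the $F^i$ has rank $n$ at every point of $\RR^n_{++}\setminus\{p\}$.
\end{theorem}

For two species, algebraic relations between solutions are studied by Duan and Nagloo \cite{DN}. Bourquin \cite{Bou} verifies a bracket condition for food chains when two environments differ only in the growth rate of the prey.

\subsection{A Hardy-type inequality}
For a function $g$ write $\|g\|$ for its norm in $L^2(du)$. Let $\cA$ be the set of families $f=(f_i)_{i\in E}$ of continuous functions in $L^2(du)$ such that $f_i$ is $C^1$ along the orbits of $F^i$ and $F^if_i\in L^2(du)$. Set
\[
\cN(f)=\sum_i\|F^if_i\|+\sum_{i,i'}\|f_i-f_{i'}\|.
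\]

\begin{theorem}\label{t:hardy}
In the setting of Theorem \ref{t:main}, suppose \emph{(i)} fails. For every compact set $K\subset\RR^n_{++}\setminus\{p\}$ there is $C>0$ such that $\|\mathbf 1_Kf_i\|\le C\cN(f)$ for all $f\in\cA$ and $i\in E$.
\end{theorem}

Deducing transience from an energy inequality is a classical idea (see \cite{Ly}, and \cite{GT} for non-symmetric processes). The proof of Theorem \ref{t:hardy} uses a piecewise linear description of large orbits, of the kind developed by Alishah, Duarte and Peixe \cite{ADP1,ADP2}. We prove the version we need.

Sections \ref{s:dense}, \ref{s:bracket} and \ref{s:hardy} contain the proofs of Theorems \ref{t:dense}, \ref{t:bracket} and \ref{t:hardy}. We combine them in Section \ref{s:main} and list open problems in Section \ref{s:future}. The letters $c,C$ denote constants that may change from line to line.

\section{A result on deterministic food chains}\label{s:dense}

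Let $e_1,\dots,e_n$ be the standard basis and let $e_0=e_{n+1}=0$. Put $x_0=1$, $v_0=r$ and $v_j=Ae_j=d_je_{j+1}-b_{j-1}e_{j-1}$. For $S\subset\{0,\dots,n\}$ set $F_S=\sum_{j\in S}x_jv_j$, so that $F=F_{\{0,\dots,n\}}$.

For $1\le j\le n$, the $j$th coordinate of $v_j$ is zero, and the $j$th coordinate of $v_{j-1}$ is its only positive one. Hence a half-line of direction $v_{j-1}$ that starts in $\cO=(-\infty,0)^n$ leaves $\cO$ through the facet
\[
\cO_j=\{\omega:\ \omega_j=0,\ \omega_k<0\text{ for }k\ne j\}.
\]

\subsection{Tropical varieties}
For $\omega\in\RR^n$, the initial form $\mathrm{in}_\omega g$ of a Laurent polynomial $g$ is the sum of its terms $g_\alpha x^\alpha$ with $\alpha\cdot\omega$ maximal. Given a nonempty algebraic set $Z\subset(\CC^*)^n$, let $Z_\omega\subset(\CC^*)^n$ be the common zero set of the $\mathrm{in}_\omega g$, where $g$ vanishes on $Z$. Let $T(Z)=\{\omega:Z_\omega\neq\emptyset\}$. We use the following standard facts (see \cite[Chapter 3]{MS}, where the sign convention is opposite).
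\begin{itemize}
\item[(T1)] $T(Z)$ is a finite union of closed rational polyhedral cones, of dimension $\dim Z$.
\item[(T2)] Near $\omega\in T(Z)$, the set $T(Z)$ coincides with $\omega+T(Z_\omega)$. If $Z$ is invariant under $u\mapsto u+tv$ for some $v\in\RR^n$ and all $t$, then $T(Z)+\RR v=T(Z)$.
\item[(T3)] At each point of the smooth completion of an irreducible curve in $Z$, the vector $(-\operatorname{ord}x_k)_k$ belongs to $T(Z)$. Every rational ray of $T(Z)$ arises in this way.
\end{itemize}
We note two consequences. Put $\omega_0=0$, $h_S(\omega)=\max_{j\in S}\omega_j$ and $S(\omega)=\{j\in S:\omega_j=h_S(\omega)\}$.
\begin{itemize}
\item[(T4)] If $\psi\in\RR^n$ and $\psi\cdot\omega\le0$ on $T(Z)$, then $\sum_k\psi_k\log|x_k|$ is constant on each irreducible component of $Z$.
\item[(T5)] If $Z$ is invariant under $F_S$, then $Z_\omega$ is invariant under $F_{S(\omega)}$.
\end{itemize}
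For (T4), the order vectors on a complete curve add up to zero, so they are all orthogonal to $\psi$. The function is then harmonic on the complete curve, hence constant, and any two points of a component lie on an irreducible curve. For (T5), $F_{S(\omega)}\mathrm{in}_\omega g$ is either $0$ or $\mathrm{in}_\omega(F_Sg)$.

\begin{lemma}\label{l:origin}
Let $Z\subset(\CC^*)^n$ be algebraic and $F$-invariant. If its closure in $\CC^n$ contains $0$, then $Z=(\CC^*)^n$.
\end{lemma}

\begin{proof}
By (T3) applied to a curve through $0$, the set $T^-=T(Z)\cap\cO$ is nonempty. We show by induction on $j=0,\dots,n$ that
\[
(T^-+\RR v_j)\cap\cO=T^-.
\]
Since the $v_j$ span $\RR^n$, (T1) then gives $\dim Z=n$. As $T^-$ is closed in the convex set $\cO$, it suffices to show that $\omega+sv_j\in T^-$ for $\omega\in T^-$ and $|s|$ small. For $j=0$ this follows from (T5) and (T2).

Let $j\ge1$. By the induction hypothesis we can slide $\omega$ along $v_{j-1}$, inside $T(Z)$, to a point $\omega^*\in\cO_j$. The set $Z_{\omega^*}$ is invariant under $r+x_jv_j$, whose flow in complex time is
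\[
u\mapsto u+tr+\varphi(t)v_j,\qquad \varphi(t)=x_j(e^{r_jt}-1)/r_j .
\]
Let $g$ vanish on $Z_{\omega^*}$, and let $g_a$ collect its monomials $x^\alpha$ with $\alpha\cdot v_j=a$. For $x\in Z_{\omega^*}$ we have $\sum_ag_a(e^{tr}x)e^{a\varphi(t)}\equiv0$. On a suitable horizontal half-line, $\operatorname{Re}\varphi(t)$ tends to $+\infty$ exponentially fast, while each $g_a(e^{tr}x)$ is an exponential sum with real exponents. Comparing growth rates shows that all these sums vanish. Therefore $Z_{\omega^*}$ is invariant under translations along $v_j$.

By (T2), $\omega^*-\eps v_{j-1}+sv_j\in T^-$ for small $\eps>0$ and small $|s|$. Sliding back along $v_{j-1}$ gives $\omega+sv_j\in T^-$.
\end{proof}

\begin{lemma}\label{l:boundary}
Let $Z\subset(\CC^*)^n$ be an $F$-invariant algebraic set on which $F\not\equiv0$. Then $T(Z)$ contains a nonzero vector with no positive coordinate.
\end{lemma}

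\begin{proof}
We first choose a vector $\psi$. Let $L_S=\operatorname{span}\{v_j:j\in S\}$. Suppose $\emptyset\ne S\subset\{1,\dots,n\}$, and that $\omega=\sum_{j\in S}\theta_jv_j$ has $\omega_j=1$ for all $j\in S$. On a maximal interval $[k,l]$ of $S$ this reads
\[
d_{j-1}\theta_{j-1}-b_j\theta_{j+1}=1\quad(k\le j\le l),\qquad\theta_{k-1}=\theta_{l+1}=0 .
\]
Solving upwards gives $\theta_{k+1},\theta_{k+3},\ldots<0$, which forces $l-k$ to be odd. Solving downwards then gives $\theta_{l-1},\theta_{l-3},\dots,\theta_k>0$. So there are finitely many such $\theta$, and the first nonzero entry of each is positive. If $\psi\cdot v_j=-\eps^j$ for $1\le j\le n$ and $\eps>0$ is small, then for every such $S$,
\begin{equation}\label{e:psi}
\omega\in L_S,\quad \omega_j=1\text{ for all }j\in S\quad\Longrightarrow\quad\psi\cdot\omega<0 .
\end{equation}

Consider the pairs $(Y,S)$ obtained from $(Z,\{0,\dots,n\})$ by repeatedly passing from $(Y,S)$ to $(Y_\omega,S(\omega))$, with $\omega\in T(Y)$ rational and $0\notin S(\omega)$. There are countably many. For each of them, including the first, $Y$ is $F_S$-invariant and $F_S\not\equiv0$ on $Y$. Condition \eqref{e:psi} is open, so after perturbing $\psi$ we may also assume that $\psi\cdot F_S\not\equiv0$ on $Y$ for all these pairs.

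Call a pair \emph{bad} if there are $J\in L_S^\perp$ and $\delta\ge0$ such that
\begin{equation}\label{e:bad}
(\psi+J)\cdot\omega\le\delta\,h_S(\omega)\quad\text{for all }\omega\in T(Y).
\end{equation}
If the lemma fails, then $h_{\{0,\dots,n\}}>0$ on $T(Z)\setminus\{0\}$, and the first pair is bad. Take a bad pair with $|S|$ minimal. Subdivide $T(Y)$ into rational cones on which $h_S$ is linear. Then \eqref{e:bad} only has to be checked on finitely many rational generators $\omega^s$, and minimizing $\delta$ over $(J,\delta)$ is a linear program.

The minimum is positive, because otherwise (T4) would give $\psi\cdot F_S=(\psi+J)\cdot F_S\equiv0$ on $Y$. By duality there are $c_s\ge0$, nonzero only for generators with equality in \eqref{e:bad}, such that
\[
\sum_sc_sh_S(\omega^s)=1,\qquad\bar\omega:=\sum_sc_s\omega^s\in L_S .
\]
In particular $\psi\cdot\bar\omega=\delta>0$.

Some generator with $c_s>0$ has $0\notin S(\omega^s)$ and $S(\omega^s)\ne S$. Indeed, if $0\in S$ we take one with $h_S(\omega^s)>0$. If $0\notin S$ and $S(\omega^s)=S$ whenever $c_s>0$, then $\bar\omega$ contradicts \eqref{e:psi}. Expanding \eqref{e:bad} around this generator and using (T2), we find that $(Y_{\omega^s},S(\omega^s))$ is bad. This contradicts the minimality of $|S|$.
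\end{proof}

\subsection{Proof of Theorem \ref{t:dense}}
Let $\cF_m=\{x:x_1,\dots,x_m>0,\ x_{m+1}=\dots=x_n=0\}$. We begin with the dynamics on these faces, for $0<m<n$.

If $m$ is even, the truncated chain has a positive equilibrium $p^m\in\cF_m$. Its even coordinates are those of $p$. Its odd coordinates are found from the top down, and are positive because $r_k<0$ for $k\ge2$. We write $H_m$ for its Volterra function. At $p^m$, species $m+1$ has growth rate
\[
\rho=r_{m+1}+d_mp_m=b_{m+1}p_{m+2}>0 .
\]
If $m$ is odd, there is a vector $\ell$, positive at the odd indices up to $m$ and zero elsewhere, with $\ell\cdot v_j=0$ for $1\le j\le m$. Since $r=-Ap$, on $\cF_m$ we have
\begin{equation}\label{e:odd}
\frac d{dt}\,\ell\cdot u=\ell\cdot r=\ell_mb_mp_{m+1}>0 .
\end{equation}

We argue by induction on the even number $n$. Let $Z\subset(\CC^*)^n$ be the Zariski closure of a non-constant positive solution, and suppose $Z\ne(\CC^*)^n$. Put $Z_+=Z\cap\RR^n_{++}$, and let $\cX$ be the closure of $Z_+$ in $\RR^n$. It is invariant and semialgebraic. Lemma \ref{l:origin} gives
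\begin{equation}\label{e:ind}
0\notin\cX,\qquad \cX\cap\cF_m\subset\{p^m\}\quad(m\text{ even},\ 0<m<n),
\end{equation}
because by induction any other orbit in $\cF_m$ has $0$ in its Zariski closure.

We will use the fact that a semialgebraic function of one variable is algebraic, and that near $0$ or $\infty$ it is either zero or equivalent to a multiple of a rational power \cite{BCR}. This yields the following form of the \L ojasiewicz inequality.
\begin{itemize}
\item[(L)] Let $g_1,g_2\ge0$ be continuous semialgebraic functions on $\cX$, with $g_2>0$ on $Z_+$. Let $y$ be a zero of $g_2$, and suppose $g_2=0$ implies $g_1=0$ in a closed ball around $y$. Put $C_\delta(y')=\limsup_{Z_+\ni x\to y'}g_1(x)/g_2(x)^\delta$. Unless $g_1$ vanishes near $y$, there is a rational $\delta>0$ such that $C_\delta(y)<\infty$ and $C_\delta(y')>0$ for some zero $y'$ of $g_2$ in the ball.
\end{itemize}
To see this, choose $\delta$ so that the maximum of $g_1$ over the part of the ball where $g_2\le s$ is equivalent to $cs^\delta$ as $s\to0$. Note that $C_\delta$ is semialgebraic.

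\medskip\noindent\emph{Step 1: $H$ is unbounded on $Z_+$.}
Otherwise $Z_+$ is compact, and $H$ attains its maximum on $Z_+$ along a non-constant orbit. The Zariski closure $Z'\subset Z$ of this orbit is irreducible, invariant and defined over $\RR$. At the points of the orbit that are smooth in $Z'$, the algebraic form $dH$ vanishes on the tangent space. These points are Zariski dense, so on the smooth part of $Z'$ we have
\[
d\mu=\sum_kw_kp_k\,dx_k/x_k .
\]
On any irreducible curve of $Z'$ that meets the smooth part, $d\mu$ has at most simple poles. So $\mu$ has no poles and is constant. It follows that $\sum_kw_kp_k\log|x_k|$ is constant on $Z'$. By (T3), $T(Z')$ is orthogonal to the positive vector $(w_kp_k)_k$. This contradicts Lemma \ref{l:boundary}.

\medskip\noindent\emph{Step 2: $p^m\in\cX$ for some even $m$ with $0<m<n$.}
Each orbit closure in $Z_+$ carries an invariant probability measure. Integrating $\dot u=A(x-p)$ shows that its mean is $p$. These measures are therefore tight on $\cX$. By Step 1 they have a limit point that is invariant and carried by the boundary of the orthant. By Poincar\'e's theorem, $\cX$ contains a recurrent boundary point.

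Let $x_{m+1}$ be the first zero coordinate of this point. Along its orbit $\sum_{k>m+1}w_kx_k$ decays exponentially, so the point lies in $\cF_m$. By \eqref{e:odd}, $m$ is even, and \eqref{e:ind} gives the claim. For $n=2$ we already have a contradiction, which starts the induction.

\medskip\noindent\emph{Step 3: $m=n-2$.}
In a small ball around $p^m$, the density $x_{m+1}$ grows exponentially and $x_{m+2},\dots,x_n$ decay exponentially. As in the Butler--McGehee lemma, take points of $Z_+$ that tend to $p^m$ and follow them until they leave the ball. A limit of the exit points has $x_{m+2}=\dots=x_n=0$. By \eqref{e:ind} it lies in $\Gamma:=\cX\cap\cF_{m+1}$.

We claim that $\Gamma$ is a single orbit. On $\cF_{m+1}$ the function $\Phi=H_m+w_{m+1}x_{m+1}$ satisfies
\[
\dot\Phi=\rho\,w_{m+1}x_{m+1}\le\rho\,\Phi .
\]
So a backward orbit in $\Gamma$ has a nonempty compact limit set in $\cX\cap\cF_m=\{p^m\}$. As $t\to-\infty$, $x_{m+1}$ then tends to zero exponentially fast. The same follows for $\Phi$ and for the distance to $p^m$. The orbit thus lies on the strong unstable manifold of $p^m$ in $\RR^{m+1}$. The eigenvalues other than $\rho$ are imaginary, so this manifold is a curve, with one branch in $\cF_{m+1}$. This proves the claim.

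Write $\Gamma=\{\gamma(t):t\in\RR\}$. By \eqref{e:odd} and the equation for $\Phi$, for large $t$,
\begin{equation}\label{e:gamma}
ce^{ct}\le|\gamma(t)|\le Ce^{\rho t},\qquad\int_0^t\gamma_{m+1}(s)\,ds\ge ce^{ct}.
\end{equation}
Suppose $m+2<n$. Take $g_1=x_{m+2}$ and $g_2=x_{m+3}+\dots+x_n$. By \eqref{e:ind}, the zeros of $g_2$ in $\cX$ near $\gamma(0)$ belong to $\Gamma$, so (L) applies. Transport by the flow gives
\[
C_\delta(\gamma(t))=C_\delta(\gamma(0))\exp\Big(d_{m+1}\int_0^t\gamma_{m+1}(s)\,ds+O(|t|)\Big).
\]
Thus $C_\delta$ is finite and positive on the semialgebraic curve $\Gamma$. By \eqref{e:gamma} it grows faster than every power of $|\gamma(t)|$, which is impossible.

\medskip\noindent\emph{Step 4: the case $m=n-2$ is impossible.}
Put $\zeta=(x_k-p^m_k)_{k\le m}$, $\xi=x_{n-1}$ and $s=x_n$. If a point of $\cX$ has $\xi=0$ and $x_1,\dots,x_m>0$, then $H_m$ is constant along its orbit and $s\to0$. By \eqref{e:ind} it has $\zeta=0$. The exit argument of Step 3, run backwards in time, now shows that $\cX$ contains the orbit $\Lambda=\{\zeta=0,\ \xi=0,\ s>0\}$.

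Along $\Lambda$ we have $\dot s=r_ns$, and the linearized equations for $(\zeta,\xi)$ are
\[
\dot\zeta=B\zeta+\xi a,\qquad\dot\xi=(\rho-b_{n-1}s)\xi .
\]
Here $a\ne0$, and $B$ is invertible and skew-symmetric for the norm $|\zeta|^2=\sum_kw_k\zeta_k^2/p^m_k$. The second equation shows that $\xi$ is proportional to
\[
M(s)=s^{\rho/r_n}\exp(b_{n-1}s/|r_n|).
\]
Apply (L) at a point of $\Lambda$, with $g_1=|\zeta|$ and $g_2=\xi$. If $\delta<1$, transport by the flow gives $C_\delta=cM(s)^{-\delta}$ on $\Lambda$ with $0<c<\infty$, and this is not semialgebraic. Hence $\eta=\zeta/\xi$ is bounded on $Z_+$ near that point, and so near every point of $\Lambda$.

The limit values of $\eta$ at the points of $\Lambda$ form a semialgebraic family of nonempty compact sets. These sets are transported by the equation
\begin{equation}\label{e:eta}
r_ns\,\eta'(s)=(B-\rho+b_{n-1}s)\eta(s)+a .
\end{equation}
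Their diameter is proportional to $1/M(s)$ and is semialgebraic, so it is zero. Therefore \eqref{e:eta} has an algebraic solution. Projecting on a suitable eigendirection of $B$, we get an algebraic solution of
\[
r_ns\,y'=(\beta-\rho+b_{n-1}s)y+a_0,\qquad\beta\notin\RR,\quad a_0\ne0 .
\]
The average of its conjugates over $\CC(s)$ is a rational solution. Its only possible finite pole is $0$, so it is a Laurent polynomial. The highest term must have degree $-1$, in order to cancel $a_0$. The lowest term then has some degree $-N\le-1$, and it gives $-Nr_n=\beta-\rho$. This is absurd because $\beta$ is not real. \qed

\section{A result on Lie brackets}\label{s:bracket}

We prove Theorem \ref{t:bracket}. In the basis $\partial/\partial u_k$, the elements of the Lie algebra have coefficients that are polynomial in $x$. The set where the rank is less than $n$ is thus algebraic. It is invariant under $F^0$, since the rank is constant along orbits of analytic vector fields \cite{J}. By Theorem \ref{t:dense}, if this set contains a positive point other than $p$, then it is everything. So it suffices to prove that (i) holds when the rank over $\RR(x)$ is $n-N$ with $N\ge1$. We assume this from now on.

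Let $\Theta$ be the exterior product of a basis of the $1$-forms that annihilate the Lie algebra. Scale it so that its coefficients in the basis $du_{k_1}\wedge\dots\wedge du_{k_N}$ are coprime polynomials, and write $\Theta=\sum_\alpha x^\alpha\Theta_\alpha$. Denote contraction by $\iota$ and the Lie derivative by $L$. For each $F=F^i$ we have $\iota_F\Theta=0$ and $L_F\Theta=\kappa\Theta$ with $\kappa$ rational. By coprimality $\kappa$ is a polynomial, and comparing degrees gives $\kappa=\sum_{j=0}^n\kappa_jx_j$.

\begin{lemma}\label{l:regular}
We have $\Theta_0\ne0$, and $L_{F^i}\Theta=0$ for all $i$.
\end{lemma}

\begin{proof}
The operators $D_j=du_j\wedge\iota_{v_j}$ satisfy $D_j^2=0$. The coefficient of $x^\alpha$ in $L_F\Theta-\kappa\Theta$ is
\begin{equation}\label{e:coef}
(\alpha\cdot r-\kappa_0)\Theta_\alpha+\sum_{j=1}^n(\alpha\cdot v_j-\kappa_j+D_j)\Theta_{\alpha-e_j}=0 .
\end{equation}
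Call an exponent $\alpha$ of $\Theta$ \emph{low} if it maximizes $\alpha\cdot\omega$ for some $\omega\in\cO$. We show by induction on $j$ that $\alpha\cdot v_j=\kappa_j$ for all low exponents. For $j=0$ this is immediate from \eqref{e:coef}.

If it holds for $j-1$, a low exponent $\alpha$ remains a maximizer as $\omega$ slides along $v_{j-1}$ to a point $\omega^*\in\cO_j$. Let $\alpha'=\alpha+le_j$ be the exponent of $\Theta$ with $l\ge0$ largest. It is also a maximizer at $\omega^*$. Equation \eqref{e:coef} for $\alpha'+e_j$ reduces to $(\alpha\cdot v_j-\kappa_j+D_j)\Theta_{\alpha'}=0$. Since $D_j$ is nilpotent, $\alpha\cdot v_j=\kappa_j$.

As $A$ is invertible, there is only one low exponent. Letting $\omega\to-e_k$ shows that it minimizes $\alpha_k$ for each $k$. By coprimality it equals $0$, and then all the $\kappa_j$ vanish.
\end{proof}

The form $\Theta_0$ is nonzero and decomposable, so its kernel $U\subset\RR^n$ has codimension $N$. From $\iota_{F^i}\Theta=0$ we get $r^i\in U$. Equation \eqref{e:coef} for $\alpha=e_j$ gives $du_j\wedge\iota_z\Theta_0=0$, where $z=v^i_j/r^i_j-v^0_j/r^0_j$. Contracting with $r^0$ gives $\iota_z\Theta_0=0$. Thus
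\begin{equation}\label{e:U}
r^i\in U,\qquad v^i_j/r^i_j-v^0_j/r^0_j\in U\qquad(i\in E,\ 1\le j\le n).
\end{equation}
For $\lambda\in U^\perp$ put $c^i_j(\lambda)=\lambda\cdot v^i_j/(w^i_jr^i_j)$. Call the link $j\in\{1,\dots,n-1\}$ \emph{full} if $U$ projects onto the plane of the coordinates $j$ and $j+1$.

\begin{lemma}\label{l:full}
If the link $j$ is full, then $c^i_j(\lambda)=c^i_{j+1}(\lambda)$ for all $\lambda\in U^\perp$ and $i\in E$.
\end{lemma}

\begin{proof}
We omit $i$. Let $G=r+x_jv_j+x_{j+1}v_{j+1}$ and $\mu_j=w_jx_j+w_{j+1}x_{j+1}$.

If $g\in\RR[x_j,x_{j+1}]$ and $\deg Gg\le1$, then $g$ is an affine function of $\mu_j$. Indeed, if $\deg g=l\ge1$, the top part of $g$ is annihilated by $x_jv_j+x_{j+1}v_{j+1}$, so it is a multiple of $\mu_j^l$. Then $Gg$ has degree $l$ on the axis $x_{j+1}=0$, and so $l=1$. In particular the polynomial first integrals of $G$ in these two variables are constant.

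Set $x_k=0$ in the coefficients of $\Theta$ for all $k\ne j,j+1$, and contract with $N-1$ of the vectors $e_k$, $k\ne j,j+1$. These vectors commute with $G$. We obtain $1$-forms $\xi$ with polynomial coefficients such that $L_G\xi=0$ and $\iota_G\xi=0$. Since the link is full, these $e_k$ span $\RR^n/U$, and so the values $\lambda=\xi(0)$ span $U^\perp$.

For $k\ne j,j+1$, the coefficient of $du_k$ in $\xi$ is a first integral of $G$, hence constant. So $d\xi$ is a multiple of $du_j\wedge du_{j+1}$. Cartan's formula gives $\iota_Gd\xi=0$, and therefore $d\xi=0$. It follows that $\xi=\lambda\cdot du-dg$ for some $g\in\RR[x_j,x_{j+1}]$. Now $\iota_G\xi=0$ reads
\[
Gg=(\lambda\cdot v_j)x_j+(\lambda\cdot v_{j+1})x_{j+1}.
\]
Hence $g=c\mu_j+\text{const}$, and $c_j(\lambda)=c_{j+1}(\lambda)=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bracket}]
Suppose first that all the links are full, and take $0\ne\lambda\in U^\perp$. By Lemma \ref{l:full}, $\lambda\cdot v^i_j/r^i_j=c^iw^i_j$, and $c^i\ne0$ because $A^i$ is invertible. By \eqref{e:U} the left side does not depend on $i$. Since $w^i_1=1$, we get $c^i=c$ and $w^i=w$. Then $c\mu-\lambda\cdot u$ is a first integral of every $F^i$. Its difference with $cH$ is a first integral of $F^0$ that is affine in $u$, hence constant. So (i) holds.

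Suppose now that some link $j$ is not full. We use the coefficients of environment $0$. The vector $\lambda=r_{j+1}e_j-r_je_{j+1}$ lies in $U^\perp$. The numbers $w_lc_l(\lambda)$ for $l=j-1,j,j+1,j+2$, when these indices lie in $[1,n]$, are
\[
d_{j-1}r_{j+1}/r_{j-1},\qquad-d_j,\qquad-b_j,\qquad b_{j+1}r_j/r_{j+2},
\]
and the others are zero. By Lemma \ref{l:full} and the signs of the $r_k$, none of the following links is full, when it exists: $j\pm2$; $j+1$ if $j\ge2$; $j-1$ if $j\ge3$. Since $n\ne3$, iterating shows that no link is full. Hence $U=\RR r^0$. The second vector in \eqref{e:U} has a zero coordinate, so it vanishes. All the $F^i$ are then proportional, and again (i) holds.
\end{proof}

\section{Large orbits and the Hardy-type inequality}\label{s:hardy}

In this section (i) fails, and coefficients without a superscript belong to environment $0$. Choose an environment, labelled $1$, with $F^1H\not\equiv0$. The polynomial \eqref{e:FH} vanishes at $p$, so it contains a monomial $x^S=\prod_{k\in S}x_k$ with $S=\{j\}$ or $S=\{j,j+1\}$. We fix one, with $|S|=1$ if possible.

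Use the coordinates $z_k=x_k$ for $k\in S$ and $z_k=u_k$ for $k\notin S$. Let $\cC$ be the cone where the former are positive and the latter negative. Then $du=dz/x^S$. On $RK$, with $K\subset\cC$ compact and $R\to\infty$, the field $F^i$ reads
\begin{equation}\label{e:V}
\dot z=x^S\,(V^i+o(1)),\qquad
V^i=\begin{cases}r^i_je_j+v^i_j&\text{if }S=\{j\},\\ d^i_je_{j+1}-b^i_je_j&\text{if }S=\{j,j+1\}.\end{cases}
\end{equation}
The leading part of $H$ there is the linear form
\[
\sH(z)=\sum_{k\in S}w_kz_k-\sum_{k\notin S}w_kp_kz_k .
\]
The number $\sH(V^i)$ is the coefficient of $x^S$ in $F^iH$. Thus $\sH(V^0)=0\ne\sH(V^1)$.

\subsection{The limiting cycle}
We define a piecewise linear motion of $(y,\nu)\in(-\infty,0]^n\times[0,\infty)$, which will be the limit of $(u,\mu)/R$. It runs cyclically through stages $0,1,\dots,n$.
\begin{itemize}
\item In stage $0$ we have $\nu=0$, and the velocity is $(r,0)$.
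\item In stage $k\ge1$ we have $y_k=0$, and the velocity is $(v_k,w_kr_k)$.
\item Stage $k<n$ ends when $y_{k+1}=0$. Stage $n$ ends when $\nu=0$.
\end{itemize}
Since $F^0H=0$, the form $\nu-\sum_kw_kp_ky_k$ is conserved.

This motion has a closed orbit. Start stage $1$ at $y_1=\nu=0$ and $y_{k+1}=-d_kp_k$ for $1\le k<n$. Stage $k<n$ then has length $p_k$. Because $\sum_kw_kr_kp_k=0$ and only $r_1$ is positive, $\nu$ stays positive until the end of stage $n$, which has length $p_n$. At that moment $y_k=-b_kp_{k+1}$ for $k<n$ and $y_n=0$. A stage $0$ of length $1$ closes the orbit. Along it, all the constraints not mentioned in the list above are strict.

To $z\in\cC$ we associate $\nu=\sum_{k\in S}w_kz_k$, $y_k=0$ for $k\in S$, and $y_k=z_k$ otherwise. This is a point inside stage $j$ if $|S|=1$, and at the end of stage $j$ if $|S|=2$. Choose $z^*\in\cC$ corresponding to a point of the closed orbit. In both cases $\RR^n/\RR V^0$ is identified with the linear space on which stage $j$ ends. One turn of the cycle is a composition of transversal projections, so it defines a linear automorphism $\cL$ of $\RR^n/\RR V^0$. This map fixes $z^*$ and preserves $\sH$. We also identify $\RR^n/\RR V^0$ with the hyperplane $\Sigma=\{z_j=z^*_j\}$.

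\begin{lemma}\label{l:cycle}
As $R\to\infty$, uniformly for $z\in\Sigma$ close to $z^*$, the $F^0$-orbit of $Rz$ returns to $R\Sigma$ at the point $R(\cL z+o(1))$ after a time $O(R)$. This is its first return to $R\Sigma_0$, where $\Sigma_0$ is a fixed small neighborhood of $z^*$ in $\Sigma$.
\end{lemma}

\begin{proof}
Let $\theta_k(t)=R^{-1}\int_0^tx_k$ for $0\le k\le n$. Then
\[
\frac{u(t)-u(0)}R=\sum_{k\ge0}\theta_kv_k,\qquad\frac{\mu(t)-\mu(0)}R=\sum_{k\ge1}w_kr_k\theta_k .
\]
Use $s=\sum_k\theta_k$ as the parameter, so that $d\theta_k/ds=x_k/(1+x_1+\dots+x_n)\in[0,1]$. Take any sequence $R\to\infty$ with convergent starting points $z$. Along a subsequence, $\theta$ and $(u,\mu)/R$ converge locally uniformly in $s$. The limit $(y,\nu)$ has $\nu\ge0$, and it has $y\le0$ because $x_k=O(R)$. In the limit, $\theta_k$ is locally constant where $y_k<0$, and $\theta_0$ is locally constant where $\nu>0$.

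These rules force the motion described above. Inside stage $k$ only $\theta_k$ can grow. At the end of stage $k$ only $\theta_k$ and the variable of the next stage can grow. The latter does not affect the constraint that has just become active, while growth of $\theta_k$ would violate it. So the next stage begins. The limit is therefore unique, the convergence is uniform, and $t=R\theta_0=O(R)$.

When the limit is near the point associated with $z^*$, we have $\mu=\sum_{k\in S}w_kx_k+o(1)$. If $|S|=1$, this shows that $x_j$ crosses the level $Rz^*_j$. If $|S|=2$, then $x_j$ falls from $\mu/w_j+o(1)$ to $o(1)$ between stages $j$ and $j+1$, and it crosses that level too. By \eqref{e:V} every such crossing is transversal and has the same direction, so there is exactly one per passage. Its position is determined by $(y,\nu)$ up to $o(R)$.
\end{proof}

Let $W\subset\RR^n$ be the preimage of $\operatorname{span}\{\cL^lV^1:l\ge0\}$.

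\begin{lemma}\label{l:W}
The space $W$ contains $z^*$. If $n\ge4$, then $\dim W\ge3$.
\end{lemma}

\begin{proof}
For a fixed vector of $\cL$, the signed lengths $\theta_k$ of the stages satisfy $\sum_{k\ge0}\theta_kv_k=0$. Hence $\theta_k=p_k\theta_0$. These lengths determine the vector, since stage $1$ starts at $y_1=\nu=0$, $y_{k+1}=-d_k\theta_k$. So the fixed space is $\RR z^*$.

On $W/\RR V^0$ the form $\sH$ is nonzero and vanishes on the image of $\cL-\mathrm{Id}$. This map therefore has a nontrivial kernel in $W/\RR V^0$, and $z^*\in W$. If $n\ge4$, the independent vectors $V^0$ and $V^1$ have a common zero coordinate, while $z^*$ has no zero coordinate. The three vectors are thus independent.
\end{proof}

\subsection{Transport of $L^2$ norms}
A \emph{section} is a relatively open subset of $\cC\cap\{z_j=\text{const}\}$. For a subset $K$ of a section, $\|\cdot\|_{RK}$ denotes the $L^2$ norm on $RK$ for the $(n-1)$-dimensional Lebesgue measure.

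\begin{definition}
An affine map $g$ between sections is an \emph{$(i,i')$-move} if the following holds. For every compact $K$ in its domain, every relative neighborhood $K'$ of $gK$ and every $\eps>0$, there is $C$ such that
\begin{equation}\label{e:move}
\|f_{i'}\|_{RK'}\ge(1-\eps)\|f_i\|_{RK}-C\sqrt R\,\cN(f)\qquad(R\ge C,\ f\in\cA).
\end{equation}
\end{definition}

Moves with matching indices can be composed. Conjugating a move by a dilation gives a move.

\begin{lemma}\label{l:moves}
\emph{(a)} A translation along $V^i$ between sections is an $(i,i)$-move.

\emph{(b)} The identity is an $(i,i')$-move.

\emph{(c)} Near $z^*$ in $\Sigma$, the maps $\cL$ and $\cL^{-1}$ are $(0,0)$-moves.

\noindent If $|S|=1$, then \emph{(a)} and \emph{(b)} hold without the factor $\sqrt R$ in \eqref{e:move}.
\end{lemma}

\begin{proof}
Suppose the flow of $F^i$ defines a map $P$ between two transversals, through disjoint orbit segments of duration at most $\tau$. Since $F^i$ preserves $du$, the map $P$ preserves the flux measure $\sigma$, and $du=d\sigma\,dt$ on the union of the segments. By the Cauchy--Schwarz inequality,
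\begin{equation}\label{e:flux}
\int|f_i\circ P-f_i|^2\,d\sigma\le\tau\,\|F^if_i\|^2 .
\end{equation}
By \eqref{e:V}, the flux on $RK$ has density $|V^i_j|+o(1)$, and $V^i_j\ne0$.

For (a), we use \eqref{e:flux} with $\tau=O(R^{1-|S|})$. The segments stay in $\cC$ by convexity. For (c), we use Lemma \ref{l:cycle} and $\tau=O(R)$. In the case of $\cL^{-1}$, note that the rescaled return map is continuous and uniformly close to $\cL$. By Brouwer's theorem, the image of $K'$ under it contains $K$.

For (b), thicken a compact neighborhood of $K$ to a slab of small width $\eta$. The integral of $|f_i-f_{i'}|^2\,dz$ over the dilated slab is at most $CR^{|S|}\cN(f)^2$. So on one of its slices $\{z_j=\text{const}\}$ the integral is at most $C\eta^{-1}R^{|S|-1}\cN(f)^2$. We go to this slice along $F^i$, replace $f_i$ by $f_{i'}$, and come back along $F^{i'}$. The estimates of (a) are uniform in the choice of the slice. The total displacement is $O(\eta R)$, so we land in $RK'$ if $\eta$ is small.
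\end{proof}

\subsection{Proof of Theorem \ref{t:hardy}}
We first find a nonempty open set $\Omega\subset\RR^n_{++}$ such that
\begin{equation}\label{e:local}
\|\mathbf 1_\Omega f_0\|\le C\cN(f)\qquad(f\in\cA).
\end{equation}
Let $D$ be a small closed cube in $\Sigma$ centered at $z^*$, and put $a(R)=\|f_0\|_{RD}$. It suffices to prove that $a(R)\le C\sqrt R\,\cN(f)$ for $R\ge R_0$, with $C$ and $R_0$ independent of $f$. Integrating $a(R)^2$ over $[R_0,2R_0]$ then gives \eqref{e:local}. Applying Lemma \ref{l:moves}(b) to the family $(f_0,0,\dots,0)$ gives an a priori bound: for fixed $f$ we have $a(R)=O(\sqrt R)$, and $a(R)=O(1)$ if $|S|=1$.

\medskip\noindent\emph{Case 1: $n\ge4$.}
By Lemma \ref{l:moves}(a) and (b), small translations along $V^0$ and $V^1$ are $(0,0)$-moves near $z^*$. Conjugating by finitely many powers of $\cL$, we see that all small translations in $W$ are $(0,0)$-moves on a fixed neighborhood of $z^*$. By dilation the same holds near every point of the segment $[z^*,4z^*]$. By Lemma \ref{l:W}, the direction of this segment belongs to $W$. Composing, we find that all the translations in $W$ close to $3z^*$ are $(0,0)$-moves near $z^*$.

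The space $W\cap\{z_j=0\}$ has dimension at least two. Choose $D$ with two edge directions in this space. The interior of $4D$ then contains nine disjoint translates of $D$, each obtained by a move. Adding the squares of the nine estimates \eqref{e:move}, with $\eps$ small, gives
\[
a(4R)\ge\tfrac52\,a(R)-C\sqrt R\,\cN(f).
\]
By iteration,
\[
a(R)\le(2/5)^l\,a(4^lR)+C\sqrt R\,\cN(f)\sum_{k<l}(4/5)^k .
\]
By the a priori bound, the first term tends to zero as $l\to\infty$.

\medskip\noindent\emph{Case 2: $n=2$ and $|S|=1$.}
Now $V^0$ and $V^1$ span $\RR^2$. We do not need $\cL$, so the factor $\sqrt R$ is absent. Three disjoint translates of $D$ inside $4D$ give $a(4R)\ge\frac32a(R)-C\cN(f)$. Since $a$ is bounded, $a(R)\le C\cN(f)$.

\medskip\noindent\emph{Case 3: $n=2$ and $F^1H$ has no term of degree one.}
Here $\kappa=w^1_2/w_2\ne1$. We work instead in the cones $\cC_1$ and $\cC_2$ associated with $S=\{1\}$ and $S=\{2\}$, and we take $D\subset\cC_1$. Lemmas \ref{l:cycle} and \ref{l:moves} did not use $\sH(V^1)\ne0$, so they remain valid. Since $n=2$, the field $F^1$ also has a positive equilibrium, and a Volterra function $H^1$ with leading part $\sH^1$. In both cones $\sH(V^1)=0$, so $\sH^1$ is proportional to $\sH$. Comparing coefficients, $\sH^1=\sH$ on $\cC_1$ and $\sH^1=\kappa\sH$ on $\cC_2$.

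Go forward from $RD$ to a section of $\cC_2$ along $F^0$, change the environment, and go backward to $\cC_1$ along $F^1$. By the proof of Lemma \ref{l:cycle}, during these passages $x_1+x_2\ge cR$ and $\int(x_1+x_2)\,dt=O(R)$. They therefore take a bounded time. The flux of each field is a constant multiple of the differential of its Volterra function. So the round trip multiplies both $\sH$ and the length measure on the sections of $\cC_1$ by $\kappa+o(1)$. By \eqref{e:flux} and Lemma \ref{l:moves}(b), for every neighborhood $K'$ of $\kappa D$,
\[
\|f_0\|_{RK'}\ge(1-\eps)\sqrt\kappa\,a(R)-C\cN(f).
\]
Exchanging the two environments replaces $\kappa$ by $1/\kappa$. By iterating we may thus assume $\kappa\ge9$. A small $K'$ is the union of two segments, each of which can be translated along $V^0$ into the interior of some $\alpha D$ with $\alpha\ge1$. Hence the finite number $a^*=\sup_{R\ge R_0}a(R)$ satisfies $\sqrt2\,a^*\ge2a^*-C\cN(f)$, and $a^*\le C\cN(f)$.

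\medskip
This proves \eqref{e:local} in all cases. Let $\phi^i_t$ be the flow of $F^i$. It preserves $du$, so
\[
\|f_0\circ\phi^i_t-f_0\|\le2\|f_0-f_i\|+|t|\,\|F^if_i\| .
\]
Therefore \eqref{e:local} also holds for $g\Omega$, with another constant, whenever $g$ is a finite composition of these flows. The set $\RR^n_{++}\setminus\{p\}$ is connected. By Theorem \ref{t:bracket} and the Chow--Rashevskii theorem \cite{J}, it is covered by the open sets $g\Omega$. Finitely many of them cover $K$, and $\|f_i-f_0\|\le\cN(f)$. \qed

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:main}]
If (i) holds, then $H(X_t)$ is constant by \eqref{e:FH}, and (ii) is false. Assume that (i) fails.

\medskip\noindent\emph{Step 1: occupation times are finite.}
Let $\chi\ge0$ be continuous, with compact support in $\RR^n_{++}\setminus\{p\}$. For $\eps>0$ put
\[
f_i(x)=\EE_{x,i}\int_0^\infty e^{-\eps t}\chi(X_t)\,dt .
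\]
These functions are continuous. For each path of $I$, the map $X_0\mapsto X_t$ preserves $du$, so $\eps\|f_i\|\le\|\chi\|$. Conditioning on the first jump shows that $f_i$ is $C^1$ along the orbits of $F^i$, with
\begin{equation}\label{e:res}
F^if_i=\eps f_i-\chi-\sum_{i'\ne i}q_{ii'}(f_{i'}-f_i).
\end{equation}
Thus $f\in\cA$. Moreover $\langle F^if_i,f_i\rangle=0$, because $t\mapsto f_i\circ\phi^i_t$ is differentiable in $L^2$ and has constant norm. Let $\pi$ be the stationary law of $I$. Multiplying \eqref{e:res} by $\pi_if_i$, integrating and summing, we get
\[
G_\eps:=\sum_i\pi_i\langle f_i,\chi\rangle=\eps\sum_i\pi_i\|f_i\|^2+\frac12\sum_{i\ne i'}\pi_iq_{ii'}\|f_i-f_{i'}\|^2 .
\]
By irreducibility and \eqref{e:res}, $\cN(f)\le C(1+\sqrt{G_\eps})$. Theorem \ref{t:hardy} gives $G_\eps\le C\cN(f)$. The constants do not depend on $\eps$, so $G_\eps$ stays bounded as $\eps\to0$. Taking an increasing sequence of functions $\chi$, we conclude that for almost every $X_0$ and every $I_0$, the process almost surely spends a finite time in each compact subset of $\RR^n_{++}\setminus\{p\}$.

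\medskip\noindent\emph{Step 2: almost every initial state.}
The speed is bounded on compact sets, so each visit to a compact set forces a fixed amount of time in a slightly larger one. By Step 1, for almost every $X_0$, almost surely either \eqref{e:trans} holds or $X_t\to p$.

Fix a path of $I$ and a ball around $p$. The initial states whose trajectory stays in the ball after time $T$ form a set that increases with $T$. Its $du$-measure is at most that of the ball. Shrinking the ball, we see that $X_t\to p$ only on a null set of initial states. By Fubini's theorem, \eqref{e:trans} holds almost surely for almost every $X_0$.

\medskip\noindent\emph{Step 3: every initial state.}
We use the smoothing effect of the switching times, as in \cite{BH,BLMZ}. Let $x\ne p$. By Theorem \ref{t:bracket}, there is a word $i_1,\dots,i_l$ such that
\[
(t_1,\dots,t_l)\mapsto\phi^{i_l}_{t_l}\circ\dots\circ\phi^{i_1}_{t_1}(x)
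\]
has rank $n$ at some point (see \cite{J}). The same is true for $x=p$ if some $F^i$ does not vanish at $p$. Setting the extra times equal to zero, we see that the property passes to any word containing this one as a subsequence. By analyticity, the rank is then $n$ almost everywhere.

The jump chain of $I$ almost surely contains $i_1,\dots,i_l$ as a subsequence. Let $\tau$ be the end of the holding interval in which this first happens. Given the jump chain, the holding times have a joint density. So the law of $X_\tau$ is absolutely continuous. The strong Markov property at $\tau$ and Step 2 give \eqref{e:trans}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:top}]
Choose $\eta_k>0$ with $\eta_{k+1}d^i_k\le\eta_kb^i_k$ for all $i$ and $k$. Then $M=\sum_k\eta_kx_k$ satisfies $\dot M\le Cx_1-cM$. In particular $\log x_k(t)\le C(1+t)$. The equations for $\log x_n,\log x_{n-2},\dots,\log x_2$ show in turn that the integrals of $x_{n-1},x_{n-3},\dots,x_1$ over $[0,t]$ are $O(t)$. Hence $\int_0^tM=O(t)$.

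Fix $\delta>0$. Outside a set of times of upper density at most $\delta$, we have $M(s)\le C/\delta$. By \eqref{e:trans}, as $s\to\infty$ through such times, some density $x_k(s)$ is $o(1)$. It remains $o(1)$ on $[s,s+T]$ for any fixed $T$. If $k<n$, the sum $\sum_{l>k}\eta_lx_l$ decays at a fixed exponential rate on this interval. So for a suitable $T=T(\delta,\eps)$ we have $x_n(s+T)\le\eps$ for all large $s$ of this kind. Since $\delta$ is arbitrary, the result follows.
\end{proof}

\section{Future research}\label{s:future}

We have characterized transience for switched food chains in which some environment has an isolated positive equilibrium. Chains of odd length are not covered. For them $A$ is singular and positive equilibria, when they exist, form a half-line. The proofs of Sections \ref{s:dense} and \ref{s:bracket} and of Lemma \ref{l:W} all use that $A$ is invertible. Density-dependent switching rates are also outside our method, since they generally destroy the invariance of $du\otimes\pi$.

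Transience does not say which densities become large and which become small. For $n\ge4$, Corollary \ref{c:top} identifies one species that is rare most of the time, but we have not proved that every species oscillates as in Theorem \ref{t:HS}. We expect this to be the case.

\begin{conjecture}
Suppose that all the environments have the same positive equilibrium $p$ and that some conversion efficiency depends on the environment. Then for every $X_0\in\RR^n_{++}\setminus\{p\}$ and every $k$, almost surely $\liminf_{t\to\infty}x_k(t)=0$ and $\limsup_{t\to\infty}x_k(t)=\infty$.
\end{conjecture}

\end{document}
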